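\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}^{\mathrm M}}
\newcommand{\kk}{\mathrm{k}^{\mathrm M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
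\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\dlog}{dlog}

\title{On the class field theory of Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a Henselian valued field with finite residue field and value group $\Gamma$ of any rank, and let $p$ be a prime such that $g=\dim_{\F_p}(\Gamma/p\Gamma)$ is finite. We prove that the $p$-primary reciprocity law of $g$-dimensional local class field theory holds over all finite separable extensions of $K$ if and only if the maximal unramified extension of $K$ has separable $p$-dimension at most $g$. We show that Kato's dimension formula for that extension also forces a duality theorem modulo $p$ in every degree, and that the formula holds when $K$ is maximally complete, in equal or mixed characteristic. As an application, we prove the Kato--Kuzumaki conjecture in the Fano range for these fields.\\

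\textbf{MSC Classes:} 11S31, 19F05, 19D45, 12J10, 12G10.
\end{abstract}

\section{Introduction}

Let $(K,v)$ be a Henselian valued field with finite residue field $k$ and value group $\Gamma$. Fix a prime $p$, and suppose that $g=\dim_{\F_p}(\Gamma/p\Gamma)$ is finite. If $K$ is a $g$-dimensional local field, its finite Galois extensions $M$ obey the reciprocity law
\begin{equation}\label{eq rec}
\bigl(\K_g(K)/N_{M/K}\K_g(M)\bigr)\otimes\Z_p\;\cong\;\Gal(M/K)^{\ab}\otimes\Z_p .
\end{equation}
One may ask which other valued fields obey it. For $p\neq\ch k$ they all do, since only tame ramification is involved. At the residue characteristic the law can fail, as it does for $\Q_p(\mu_{p^\infty})$.

For higher local fields, \eqref{eq rec} is due to Kato \cite{KatoCFT} and Parshin \cite{Parshin}. Their constructions proceed along a tower of discrete valuations, as do the later one of Fesenko \cite{Fesenko} and the duality theorems of Galet \cite{Galet}. One-dimensional theories over other valued fields are studied in \cite{Schilling,Chipchakov}. Recently, Izquierdo, Lucchini Arteche and Manzano Flores \cite{ILM} described the graded pieces of Milnor $\mathrm K$-theory modulo $p$ for dense valuations of rank one and mixed characteristic. They deduced that Kato's formula
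\[\dim_p(K)=\dim_{\F_p}(\Gamma/p\Gamma)+\dim_p(k),\]
proved in \cite{KatoCD} for complete discrete valuations, remains true for maximally complete fields of this kind.

In this article we determine all Henselian valued fields with finite residue field over which the reciprocity law holds. The answer is essentially Kato's formula, applied to the maximal unramified extension $K^\unr$:
\begin{equation}\label{eq kato}
\dim_p(K^\unr)=g .
\end{equation}

\paragraph{Motivation}
For a $p$-adic field, \eqref{eq kato} is the starting point of the cohomological approach to local class field theory. It is therefore natural to ask how much arithmetic the theorem of \cite{ILM} carries with it. The fields concerned include Hahn series fields over finite fields, their $p$-adic analogues \cite{Poonen}, and the completed residue fields at points of type 3 on Berkovich curves over $\Q_p$. In general their valuations are not built from discrete ones, so the inductive methods above do not apply.

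\paragraph{Results}
Theorem \ref{thm cft} is the criterion for the reciprocity law. Theorem \ref{thm dual} shows that \eqref{eq kato}, which concerns only the top degree, implies duality in every degree. Theorem \ref{thm max} establishes \eqref{eq kato} for maximally complete fields of any rank and characteristic. Since higher local fields are maximally complete, this extends the reciprocity law of Kato and Parshin from the lexicographically ordered group $\Z^g$ to arbitrary value groups. Finally, Theorem \ref{thm kk} gives the Diophantine characterization of the dimension of these fields predicted by Kato and Kuzumaki \cite{KK}, in the Fano range.

\paragraph{On the proofs}
The reciprocity law requires no computation with filtrations. The main observation is that a cyclic extension of degree $p$ with defect produces an extra class in degree $g+1$. Once defect is excluded, Neukirch's device of twisting by an unramified character \cite{Neukirch} applies.

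Duality does require the filtration of \cite{KatoCD,BK,ILM}. As explained in \cite{ILM}, for a dense value group a class might escape all the graded pieces, and this is ruled out there by transfinite inductions. We work with whole intervals of the filtration at once. For a defectless field, finitely many steps then reduce the problem to one equation, $\xi-\psi\xi=a$, where $\psi$ is a truncated Cartier operator. In characteristic $p$ and for $g=1$, its solvability is an axiom that Kuhlmann \cite{Kuhlmann} found for $\F_p((t))$. Over a maximally complete field we solve the equation by the ultrametric fixed point argument of Prie\ss-Crampe \cite{PC}. To solve it under \eqref{eq kato} alone, we iterate $\psi$ in an ultrapower and coarsen the valuation, in the spirit of Jahnke and Kartas \cite{JK}.

The application combines reciprocity with a theorem of Gambardella and Kartas on tame fields \cite{GK}. The idea of using local class field theory for this purpose is due to Wittenberg \cite{Wittenberg}.

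\paragraph{Structure of the article}
Notation and statements follow in Sections \ref{ssec setting} and \ref{ssec results}. Section \ref{sec prelim} treats the classes coming from unramified characters. Theorems \ref{thm cft}, \ref{thm dual}, \ref{thm max} and \ref{thm kk} are proved in Sections \ref{sec cft}, \ref{sec dual}, \ref{sec max} and \ref{sec kk} respectively.

\subsection{Setting, conventions and notation}\label{ssec setting}

\paragraph{Cohomology}
For a field $F$ with absolute Galois group $G_F$, put $\kk_q(F)=\K_q(F)/p$. Let $\Z/p^m(q)$ be $\mu_{p^m}^{\otimes q}$ if $\ch F\ne p$, and $W_m\Omega^q_{\log}[-q]$ otherwise. We write
\[H^{q+1}_p(F)=H^{q+1}(F,\Z/p(q)),\qquad H^{q+1}(F)=\varinjlim_m H^{q+1}(F,\Z/p^m(q)).\]
Thus $H^1(F)$ is the group of continuous characters $G_F\to\Q_p/\Z_p$. In characteristic $p$, the group $H_p^{q+1}(F)$ is the quotient of $\Omega_F^q$ by the exact forms and the forms $(a^p-a)\dlog x$ with $x\in\K_q(F)$. We use the following theorems.
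\begin{enumerate}[(F1)]
\item One has $\K_q(F)/p^m\cong H^q(F,\Z/p^m(q))$ \cite{Voevodsky,BK}. Hence $H^{q+1}(F,\Z/p^m(q))$ is the $p^m$-torsion of $H^{q+1}(F)$, and $\dlog:\kk_q(F)\to\Omega^q_F$ is injective in characteristic $p$. If $\ch F=p$ or $\mu_p\subset F$, then $H_p^{q+1}(F)$ is generated by the classes $\chi\cup x$ with $\chi\in H^1_p(F)$ and $x\in\K_q(F)$.
\item Let $\chi\in H^1_p(F)$ be nonzero, with associated cyclic extension $F_\chi$. Then $\chi\cup x=0$ if and only if $x\in\K_q(F)$ is a norm from $F_\chi$.
\end{enumerate}
Statement (F2) follows from the vanishing of $H^{q+1}_{\text{\'et}}(F_\chi,\Z_{(p)}(q))$ \cite{Voevodsky,GL}, on tensoring $\Z_{(p)}(q)$ with the exact sequence $0\to\Z\to\Z[G]\to\Z[G]\to\Z\to0$ for $G=\Gal(F_\chi/F)$. For the formal properties of norms we refer to \cite[Ch.~7]{GS}.

\paragraph{Dimension of a field}
The \emph{separable $p$-dimension} $\sd_p(F)$ is the least $n$ such that $H^{n+1}_p(E)=0$ for all finite separable $E/F$. If $\ch F\neq p$, it is the $p$-cohomological dimension of $G_F$, and we also denote it by $\dim_p(F)$. If $\ch F=p$, Kato's $\dim_p(F)$ is the least $n$ such that $[F:F^p]\le p^n$ and $H^{n+1}_p(E)=0$ for all finite $E/F$. We put $\dim(F)=\sup_\ell\dim_\ell(F)$.

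\paragraph{Valued fields}
Throughout, $K$ is Henselian, $k$ is finite and $g<\infty$. We write $\cO$ and $\fm$ for the valuation ring and its maximal ideal. For finite extensions $M/L/K$ we have
\[[M:L]=d(M/L)\,e(M/L)\,f(M/L),\]
where $e$ is the ramification index, $f$ is the residue degree, and the \emph{defect} $d$ is a power of $\ch k$. If $d(M/L)=1$, then $M$ has an $L$-basis $(m_j)$ containing $1$ with $v(\sum c_jm_j)=\min v(c_jm_j)$. In that case every element of $M$ has a best approximation in $L$. We call $K$ \emph{defectless} if all its finite extensions have defect $1$.

A valued field is \emph{maximally complete} if it has no proper immediate extension. Equivalently, every chain of closed balls has a common point \cite{Kaplansky}. Such a field is Henselian and defectless, and its finite extensions are maximally complete \cite[\S31]{Warner}.

\subsection{Main results}\label{ssec results}

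\begin{theorem}\label{thm cft}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\sd_p(K^\unr)\le g$.
\item For every finite separable $L/K$, the group $H^{g+1}_p(L)$ has order $p$.
\item For every finite separable $L/K$ and every finite Galois $M/L$, there is an isomorphism
\[\bigl(\K_g(L)/N_{M/L}\K_g(M)\bigr)\otimes\Z_p\cong\Gal(M/L)^\ab\otimes\Z_p.\]
\end{enumerate}
If they hold, there are isomorphisms $\inv_L:H^{g+1}(L)\to\Q_p/\Z_p$ compatible with corestriction, and the isomorphisms in (iii) are induced by the maps
\[\rec_L:\K_g(L)\to G_L^\ab(p),\qquad \chi(\rec_L(x))=\inv_L(\chi\cup x)\quad\text{for }\chi\in H^1(L).\]
\end{theorem}

Here $G_L^\ab(p)$ is the maximal abelian pro-$p$ quotient of $G_L$. Condition (i) is automatic for $p\ne\ch k$, because the $p$-Sylow subgroups of the inertia group are then isomorphic to $\Z_p^g$.

\begin{theorem}\label{thm dual}
Let $p=\ch k$, and assume that $\dim_p(K^\unr)=g$. For $0\le q\le g$, the pairing
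\[H_p^{g+1-q}(K)\times\kk_q(K)\longrightarrow H^{g+1}_p(K)\cong\Z/p\]
is non-degenerate on both sides. In particular, $\rec_K$ is injective modulo $p$, and $H^{g+1-q}(K)$ embeds in $\Hom(\K_q(K),\Q_p/\Z_p)$.
\end{theorem}

\begin{theorem}\label{thm max}
If $K$ is maximally complete, then $\dim_p(K^\unr)=g$. Hence the reciprocity law and the duality above hold for $K$.
\end{theorem}

In rank one and mixed characteristic, the first assertion can also be deduced from \cite{KatoCD,ILM}. Our proof does not use their main theorems.

For a proper $K$-scheme $X$, let $N_q(X)\subset\K_q(K)$ be generated by the norms from the finite extensions over which $X$ has a point. The field $K$ is $C_1^q$ if $N_q(X)=\K_q(L)$ for every finite $L/K$ and every hypersurface $X\subset\mathbb P^n_L$ of degree at most $n$ \cite{KK}. It is \emph{strongly} $C_1^q$ if the Euler characteristic $\chi(X,\mathcal E)$ kills $\K_q(L)/N_q(X)$ for every finite $L/K$, every proper $L$-scheme $X$ and every coherent sheaf $\mathcal E$ on $X$ \cite{Wittenberg}.

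\begin{theorem}\label{thm kk}
Assume that $\Gamma/\ell\Gamma$ is finite for every prime $\ell$, and that \eqref{eq kato} holds for $p=\ch k$; the latter is true if $K$ is maximally complete. Then, for every $q\ge0$,
\[\dim(K)\le q+1\iff K\text{ is strongly }C_1^q\iff K\text{ is }C_1^q.\]
\end{theorem}

Wittenberg \cite{Wittenberg} proved that $p$-adic fields are $C_1^1$. Gambardella and Kartas \cite{GK} proved the strong form for $\Q_p$, and the property $C_1^n$ for $\F_p((t_1))\cdots((t_n))$ and $\Q_p((t_1))\cdots((t_{n-1}))$.

Theorem \ref{thm cft} also gives a duality with arbitrary finite coefficients in low degrees.

\begin{corollary}\label{cor tate}
Assume that $\ch K\neq p$ and that the conditions of Theorem \ref{thm cft} hold. Let $A$ be a finite $p$-primary $G_K$-module, and put $A'=\Hom(A,\Q_p/\Z_p(g))$. Then the map
\[H^i(K,A')\to\Hom\bigl(H^{g+1-i}(K,A),\Q_p/\Z_p\bigr)\]
is bijective for $i=0$ and injective for $i=1$. In particular, if $g=1$, Tate's pairing is non-degenerate in all degrees.
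\end{corollary}

\begin{remark}
Maximality is not necessary for \eqref{eq kato}. Consider a function field in $g-1$ variables over a $p$-adic field $K_0$, and an extension of the $p$-adic valuation with finite residue field and value group isomorphic to $\Z^g$, ordered in any way. Its Henselization $K$ satisfies \eqref{eq kato}, since $K^\unr$ has transcendence degree $g-1$ over the field $K_0^\unr$ of dimension $1$. In rank one the same holds for the completion, which has the same inertia group. This covers the points of type 3 mentioned above.
\end{remark}

\begin{remark}
Kato's formula for $K$ itself does not suffice: $\Q_p(\mu_{p^\infty})$ satisfies it with $g=0$, but violates (ii). Being defectless does not suffice either. Kuhlmann \cite{Kuhlmann} constructs a Henselian defectless field of characteristic $p$, with residue field $\F_p$ and $g=1$, in which condition \eqref{eq psi} below fails. By Proposition \ref{prop converse}, it violates (ii).
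\end{remark}

\begin{remark}
We do not prove an existence theorem, that is, an intrinsic description of the norm subgroups of $\K_g(K)$. For $g\ge2$, we also do not prove duality in the middle degrees with arbitrary finite coefficients.
\end{remark}

\section{Preliminary computations}\label{sec prelim}

Let $M/L/K$ be finite extensions, and put $\hat\Gamma_L=\varprojlim_m\Gamma_L/p^m\Gamma_L$. Value groups are torsion-free and $\Gamma_M/\Gamma_L$ is finite, so there is an exact sequence
\[0\to\hat\Gamma_L\to\hat\Gamma_M\to(\Gamma_M/\Gamma_L)\otimes\Z_p\to0.\]
Thus every $\hat\Gamma_L$ is free of rank $g$ over $\Z_p$. The module $D_L=\bigwedge^g_{\Z_p}\hat\Gamma_L$ is free of rank one, and $D_L=e(M/L)D_M$. Since $v(x)\wedge v(1-x)=0$ for all $x\ne0,1$, there is a homomorphism
\[\partial:\K_g(L)\to D_L,\qquad\{x_1,\dots,x_g\}\mapsto v(x_1)\wedge\dots\wedge v(x_g).\]
A \emph{system of parameters} of $L$ is a tuple $b=(b_1,\dots,b_g)$ whose values form a basis of $\Gamma_L/p\Gamma_L$. We choose one and put $\beta_L=\{b_1,\dots,b_g\}$. Then $\partial\beta_L$ generates $D_L$.

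\begin{lemma}\label{lem norm}
Let $M/L$ be cyclic of degree $p$. If $e(M/L)=p$, then $\partial(N_{M/L}\beta_M)$ generates $D_L$. If $e(M/L)=1$, then $\beta_L$ is not a norm from $M$.
\end{lemma}

\begin{proof}
The restriction of $N_{M/L}x$ to $M$ is the sum of the conjugates of $x$, and conjugation preserves $v$. So $\partial(N_{M/L}x)=p\,\partial x$. Both assertions now follow from $D_L=e(M/L)D_M$.
\end{proof}

Let $T(L)\subset\K_g(L)$ be generated by the symbols having a unit as an entry. The group $L^\times$ is generated by the units, the $p^m$-th powers and the $b_j$. As $\{b_j,b_j\}=\{-1,b_j\}$, we get
\begin{equation}\label{eq gen}
\K_g(L)=\Z\beta_L+T(L)+p^m\K_g(L)\qquad\text{for all }m\geq 1.
\end{equation}
Norms are surjective for finite fields. By Hensel's lemma, units are therefore norms from every finite unramified extension of $L$, and so are the elements of $T(L)$.

Let $\theta_L:G_L\to\Z_p$ be the unramified character sending Frobenius to $1$. For $c\in\Q_p/\Z_p$ we have $c\theta_L\in H^1(L)$, and we put $\eta_L=p^{-1}\theta_L\in H^1_p(L)$.

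\begin{lemma}\label{lem j}
There is an injective homomorphism $j_L:\Q_p/\Z_p\otimes_{\Z_p} D_L\to H^{g+1}(L)$ such that $j_L(c\otimes\partial x)=c\theta_L\cup x$ for all $x\in\K_g(L)$. Moreover,
\[\res_{M/L}j_L(c\otimes o)=f(M/L)\,j_M(c\otimes o)\qquad\text{for }o\in D_L.\]
\end{lemma}

\begin{proof}
Define $j_L$ by the formula with $x=\beta_L$. If $p^mc=0$, both $c\otimes\partial x$ and $c\theta_L\cup x$ vanish on $T(L)+p^m\K_g(L)$. By \eqref{eq gen}, the formula holds for all $x$. Lemma \ref{lem norm} and (F2) give $\eta_L\cup\beta_L\neq0$, so $j_L$ is injective. The last assertion holds because $\theta_L$ restricts to $f(M/L)\theta_M$.
\end{proof}

\section{Proof of Theorem \ref{thm cft}}\label{sec cft}

In this section, $L$ and $M$ are finite separable extensions of $K$.

\subsection{Step 1: conditions (i) and (ii) are equivalent}

Let $L_n$ be the unramified extension of $L$ of degree $n$. Under (ii), the group $H^{g+1}_p(L_n)$ is generated by $\eta_{L_n}\cup\beta_L$, which vanishes over $L_{np}$. So $H_p^{g+1}(L^\unr)=0$. Every finite separable extension of $K^\unr$ has the form $L^\unr$, and (i) follows.

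Assume (i), and let $\varphi$ be the Frobenius of $L^\unr/L$. The Hochschild--Serre spectral sequence and (F1) give
\[H_p^{g+1}(L)\cong H^1\bigl(\hat\Z,\kk_g(L^\unr)\bigr)\cong\kk_g(L^\unr)/(\varphi-1).\]
An element of $T(L_n)$ is a norm from $L_{np}$. Over $L^\unr$ it becomes a sum of $p$ conjugates of one element, so it vanishes in this quotient. By \eqref{eq gen}, the quotient is generated by $\beta_L$. It is nonzero by Lemma \ref{lem j}, which proves (ii).

\subsection{Step 2: the defect and the invariant maps}

Assume (ii). The image of $j_L$ is divisible, hence a direct summand, and it contains the $p$-torsion of $H^{g+1}(L)$. So $j_L$ is bijective.

\begin{lemma}\label{lem defect}
Under (ii), the defect $d(M/L)$ is prime to $p$.
\end{lemma}

\begin{proof}
Suppose that $M=L_\chi$ is cyclic of degree $p$, with $e(M/L)=f(M/L)=1$. By Lemma \ref{lem j}, the restriction $H^{g+1}(L)\to H^{g+1}(M)$ is injective. But it kills $\chi\cup\beta_L$, which is nonzero by Lemma \ref{lem norm} and (F2). So cyclic extensions of degree $p$ have no defect.

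In general, the defect is multiplicative, so we may assume that $M/L$ is Galois. Let $P$ be a $p$-Sylow subgroup of its group. Then $M/M^P$ is a tower of cyclic extensions of degree $p$. Hence $d(M/L)=d(M^P/L)$, which divides $[M^P:L]$.
\end{proof}

Fix a generator $o_K$ of $D_K$. By the lemma, $o_L=f(L/K)[L:K]^{-1}o_K$ generates $D_L$. Define
\[\inv_L\bigl(j_L(c\otimes o_L)\bigr)=c.\]
These isomorphisms are compatible with $K$-isomorphisms of fields. Lemma \ref{lem j} gives $\inv_M\circ\res=[M:L]\inv_L$. In particular restriction is surjective, and so $\inv_L\circ\cores=\inv_M$. It follows that $\rec$ is compatible with conjugation. By the projection formula, it also carries $N_{M/L}$ to the map induced by $G_M\subset G_L$.

\subsection{Step 3: condition (ii) implies (iii)}

Let $M/L$ be Galois with group $G$, and put $Q(M/L)=(\K_g(L)/N_{M/L}\K_g(M))\otimes\Z_p$. By Step 2, $\rec_L$ induces a map $Q(M/L)\to G^\ab\otimes\Z_p$.

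For surjectivity, it suffices to find for each nonzero $\chi\in H^1_p(L)$ an $x\in\K_g(L)$ with $\chi\cup x\ne0$. If $\chi\in\F_p\eta_L$, take $x=\beta_L$. Otherwise $L'=L_{\chi-\eta_L}$ is not unramified, so $e(L'/L)=p$ by Lemma \ref{lem defect}. For $x=N_{L'/L}\beta_{L'}$, Lemmas \ref{lem norm} and \ref{lem j} give
\begin{equation}\label{eq twist}
\chi\cup x=\eta_L\cup x\neq0 .
\end{equation}

It remains to show that $|Q(M/L)|\le|G^\ab\otimes\Z_p|$. If $|G|=p$, this follows from (F2) and (ii). If $G$ is a larger $p$-group, we argue by induction. Let $H$ be a normal subgroup of index $p$, and consider the exact sequence
\[Q(M/M^H)\xrightarrow{\;N\;}Q(M/L)\to Q(M^H/L)\to0.\]
By induction, $Q(M/M^H)\cong H^\ab$ as a $G$-module. The norm factors through the coinvariants $H/[G,H]$, and $[G,H]=[G,G]$ because $G/H$ is cyclic. So $|Q(M/L)|\le p\,|H/[G,G]|=|G^\ab|$.

For general $G$, let $P$ be a $p$-Sylow subgroup. The norm gives a surjection
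\[P^\ab\cong Q(M/M^P)\to Q(M/L).\]
The image of $h\in P$ is the norm of the element of $Q(M/M^{\langle h\rangle})$ corresponding to $h$. So it depends only on the conjugacy class of $h$ in $G$. By the focal subgroup theorem, the surjection factors through $P/(P\cap[G,G])=G^\ab\otimes\Z_p$, as required.

\subsection{Step 4: condition (iii) implies (ii)}

By Lemma \ref{lem j} and a restriction--corestriction argument, we may assume that $\ch L=p$ or $\mu_p\subset L$.

Let $\chi\in H^1_p(L)\smallsetminus\F_p\eta_L$. We claim that $e(L_\chi/L)=p$. Suppose not. Then a system of parameters of $L$ is also one of $L_\chi$. Let $M$ be the compositum of $L_\chi$ and $L_{\eta_L}$. It is unramified of degree $p$ over $L_\chi$, so \eqref{eq gen} gives $\K_g(L_\chi)=\Z\beta_L+N_{M/L_\chi}\K_g(M)$. Therefore
\[N_{L_\chi/L}\K_g(L_\chi)=p\Z\beta_L+N_{M/L}\K_g(M).\]
By (iii), $\K_g(L)/N_{M/L}\K_g(M)\cong(\Z/p)^2$. The right-hand side thus has index $p^2$ in $\K_g(L)$, whereas the left-hand side has index $p$ by (iii). This proves the claim.

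Applying the claim to $\chi-\eta_L$, we obtain an $x$ satisfying \eqref{eq twist}. By (F2) and (iii), the group $\chi\cup\K_g(L)$ has order $p$. It is therefore generated by $\eta_L\cup x$, and lies in the image of $j_L$. The same inclusion is clear for $\chi\in\F_p\eta_L$. By (F1), all of $H_p^{g+1}(L)$ lies in the image of $j_L$. This proves (ii) and completes the proof of Theorem \ref{thm cft}.\qed

\begin{proof}[Proof of Corollary \ref{cor tate}]
For $A=\mathrm{Ind}_{G_L}^{G_K}\Z/p^m(g)$, the case $i=0$ follows from Shapiro's lemma and $\inv_K\circ\cores=\inv_L$. Every $A$ is a quotient of a finite sum $I$ of such modules, with $L$ as large as we like. By (i) we have $\dim_p(K)\le g+1$, so $H^{g+1}(K,-)$ is right exact. A presentation of $A$ by such sums now gives the case $i=0$.

Let $x\in H^1(K,A')$ pair trivially with $H^g(K,A)$. Choose $0\to B\to I\to A\to0$ with $L$ so large that $x$ vanishes in $H^1(K,I')$. Then $x$ is the boundary of some $y\in H^0(K,B')$. The character of $H^{g+1}(K,B)$ defined by $y$ kills the image of $H^g(K,A)$, so it extends to $H^{g+1}(K,I)$. By the case $i=0$, $y$ comes from $H^0(K,I')$, and $x=0$. The last assertion follows by exchanging $A$ and $A'$.
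\end{proof}

\section{Proof of Theorem \ref{thm dual}}\label{sec dual}

Here $p=\ch k$. In Steps 1 to 5 we assume only the following:
\begin{equation}\label{eq hyp}
K\text{ is defectless, and either }\ch K=p\text{ or }K\text{ contains a primitive $p$-th root of unity }\zeta.
\end{equation}
In characteristic $0$ we put $\lambda=\zeta-1$, and we use $\zeta$ to identify $H^q_p(K)$ with $\kk_q(K)$.

Fix a system of parameters $b$, and write $\beta=\beta_K$ and $\eta=\eta_K$. Identify $V=\F_p^g$ with $\Gamma/p\Gamma$ by means of $b$. For $i\in V$, put $b^i=\prod b_j^{i_j}$ with $0\le i_j<p$. We say that $\alpha\in H_p^q(K)$ is \emph{detected} if $\alpha\cup y=\eta\cup\beta$ for some $y\in\kk_{g+1-q}(K)$.

\subsection{Step 1: expansions and the operator $\psi$}

\begin{lemma}\label{lem exp}
Every $x\in K$ admits an expansion $x\equiv\sum_{i\in V}c_i^pb^i\pmod{px\cO}$, with $c_i\in K$ and $c_i^pb^i\in x\cO$.
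\end{lemma}

\begin{proof}
Let $L=K(b_1^{1/p},\dots,b_g^{1/p})$. The monomials $b^{i/p}$ form a $K$-basis of $L$, and their values are distinct modulo $\Gamma$. Let $z^p=x$. As $L(z)/L$ has no defect, $z$ has a best approximation $y=\sum c_ib^{i/p}$ in $L$. We have $v(y)\ge v(z)$, so each term of $y$ has value at least $v(z)$. Putting $x'=x-\sum c_i^pb^i\in K$, we get
\[v\bigl((z-y)^p-x'\bigr)\ge v(px).\]
Suppose that $v(x')<v(px)$, so that $pv(z-y)=v(x')$. Since $k$ is perfect, there are $c\in K$ and $i\in V$ with $v(x'-c^pb^i)>v(x')$. Then $y+cb^{i/p}$ is closer to $z$ than $y$ is, a contradiction.
\end{proof}

Let $\fd\subset\fc$ be $\cO$-submodules of $K$ with $p\fc\subset\fd$. The classes of the elements of $\fc$ of the form $c^pb^i$ form a subgroup $A_i$ of $\fc/\fd$. Nonzero elements of distinct $A_i$ have distinct values. Lemma \ref{lem exp} therefore gives
\[\fc/\fd=\bigoplus_{i\in V}A_i .\]

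Put $\fa=K$ in characteristic $p$, and $\fa=\lambda^{-1}\fm$ in characteristic $0$. The decomposition applies to $W=\fa/\fm$, and $k\subset A_0$. Define an additive map
\[\psi:W\to W,\qquad\psi(c^p)=c,\qquad\psi(A_i)=0\quad\text{for }i\ne0 .\]
It is well defined, because $(c-c')^p\equiv c^p-c'^p\pmod\fm$ when $c^p,c'^p\in\fa$. It depends only on the subgroup of $K^\times/K^{\times p}$ generated by the $b_j$. If $a$ has a representative of value at least $\gamma$, then $\psi a$ has one of value at least $\gamma/p$. The condition we shall study is
\begin{equation}\label{eq psi}
W=k+(1-\psi)W.\tag{$\Psi$}
\end{equation}

For $a\in\fa$, let $\chi_a\in H^1_p(K)$ be the Artin--Schreier class of $a$ in characteristic $p$, and let $\chi_a=\{1+\lambda^pa\}$ in characteristic $0$. These classes have the following properties:
\begin{itemize}
\item $\chi_a$ depends only on the class of $a$ in $W$, and does so additively;
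\item $\chi_{c^p}=\chi_c$ whenever $c^p\in\fa$;
\item for $a\in\cO$, the character $\chi_a$ is unramified, with residual equation $T^p-T=\bar a$.
\end{itemize}
In characteristic $0$ they follow from Hensel's lemma, the inclusion $\lambda^p\fa^2\subset\fm$, and the identity
\begin{equation}\label{eq kummer}
(1+\lambda T)^p=1+\lambda^p\bigl(T^p-T+\lambda R(T)\bigr),\qquad R\in\Z[\zeta][T],\quad\deg R<p .
\end{equation}
Fix $u\in\cO^\times$ whose residue has nonzero trace to $\F_p$. Then $\chi_u=\chi_{u^p}$ is a nonzero multiple of $\eta$.

\subsection{Step 2: reduced symbols}

Let $e_1,\dots,e_g$ be the standard basis of $V$, and put $\Lambda^n=\bigwedge^nV$. Define a linear map $\Lambda^n\to\kk_n(K)$, $\mu\mapsto[\mu]$, by
\[[e_{j_1}\wedge\dots\wedge e_{j_n}]=\{b_{j_1},\dots,b_{j_n}\}\qquad(j_1<\dots<j_n).\]
Fix $q$ with $1\le q\le g+1$. For $i\neq0$, the kernel of $\mu\mapsto i\wedge\mu$ on $\Lambda^{q-1}$ is $i\wedge\Lambda^{q-2}$. Choose a complement $C_i$ to it. We call an element of $(\fc/\fd)\otimes\Lambda^{q-1}$ \emph{reduced} if it lies in $\bigoplus_{i\neq0}A_i\otimes C_i$.

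Suppose that $\ch K=0$. For an ideal $\fc\subset\fm$, let $U(\fc)$ be the ideal of the ring $\kk_*(K)$ generated by the $\{1-x\}$ with $x\in\fc$, and let $U_q(\fc)$ be its part of degree $q$. We have $U(\lambda^p\fm)=0$. For nonzero $x,y\in\fm$, the Steinberg relation for $(1-xy)/(1-y)$ gives
\begin{equation}\label{eq prod}
\{1-y,1-x\}=\Bigl\{1-xy,\,-y\,\frac{1-x}{1-y}\Bigr\}.
\end{equation}
Hence $U(\fc)U(\fc')\subset U(\fc\fc')$. Since $\{-1\}\in U(p\cO)$, we also have $[\mu][\mu']\equiv[\mu\wedge\mu']$ modulo $U(p\cO)$.

\begin{lemma}\label{lem rho}
Let $\ch K=0$, and let $\fd\subset\fc\subset\fm$ be ideals with $\fc^2+p\fc+\lambda^p\fm\subset\fd$.
\begin{enumerate}
\item Let $x\in\fc$ and $y\in K^\times$, and let $y_i=c_i^pb^i$ be the terms of an expansion of $y$. Then
\[\{1-x,y\}\equiv\sum_i\{1-xy_i/y\}[i]\pmod{U(\fd)}.\]
\item The rule $x\otimes\mu\mapsto\{1-x\}[\mu]$ defines a surjection $\rho:(\fc/\fd)\otimes\Lambda^{q-1}\to U_q(\fc)/U_q(\fd)$ which kills every $A_i\otimes(i\wedge\Lambda^{q-2})$.
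\item If $\xi\ne0$ is reduced and $\alpha\in\kk_q(K)$ is congruent to $\rho(\xi)$ modulo $U(\fd+\lambda^p\cO)$, then $\alpha$ is detected.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $U(\fd)$, the symbol $\{1-x\}$ depends additively on the class of $x$ in $\fc/\fd$.

1. We may assume that $x\neq0$. Put $y'=\sum y_i\in y(1+p\cO)$ and $t=x/y'$. Modulo $U(\fd)$,
\[\{1-x,y\}\equiv\{1-ty',y'\}=-\{1-ty',t\}\equiv-\sum_i\{1-ty_i,t\}=\sum_i\{1-ty_i,b^i\}.\]
Finally, $ty_i\equiv xy_i/y\pmod{p\fc}$.

2. Applying part 1 to each entry in turn proves surjectivity. The second assertion follows from $\{1-c^pb^i,b^i\}=0$.

3. Choose a basis of each $C_i$, and write $\xi=\sum_jx_j\otimes\mu_j$. Here $x_j\in\fc\smallsetminus\fd$ has the form $c^pb^{i_j}$, the element $\mu_j$ belongs to the chosen basis of $C_{i_j}$, and the pairs $(i_j,\mu_j)$ are distinct. Suppose that $x_1$ has the least value $\sigma$, and put $i=i_1$. Since $x_1\notin\lambda^p\fm$ and $\sigma\notin p\Gamma$, we have $\sigma<v(\lambda^p)$.

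Let $J$ be the set of $j$ with $v(x_j)=\sigma$. For $j\in J$ we have $i_j=i$, and the elements $i\wedge\mu_j$ are linearly independent. So there is $\nu\in\Lambda^{g-q}$ such that $i\wedge\mu_j\wedge\nu$ equals $e_1\wedge\dots\wedge e_g$ for $j=1$ and vanishes for the other $j\in J$.

Put $y=-\lambda^pu^p/x_1\in\fm$. By \eqref{eq prod}, $\{1-y,1-x\}=0$ whenever $v(x)>\sigma$. This applies to all $x\in\fd+\lambda^p\cO$. For $j\in J$, the same identity gives
\[\{1-y,1-x_j\}=\{1-yx_j,-y\}=-\{1-yx_j\}[i].\]
Therefore $\{1-y\}\,\alpha\,[\nu]=-\{1+\lambda^pu^p\}\beta$, a nonzero multiple of $\eta\cup\beta$.
\end{proof}

In either characteristic, define
\[\rho_W:W\otimes\Lambda^{q-1}\to H^q_p(K),\qquad a\otimes\mu\mapsto\chi_a\cup[\mu].\]

\begin{lemma}\label{lem top}
The image of $\rho_W$ is $U_q(p\fm)$ in characteristic $0$, and $H^q_p(K)$ in characteristic $p$. Moreover:
\begin{enumerate}
\item $\chi_{(1-\psi)a}\cup\beta=0$ for all $a\in W$;
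\item if \eqref{eq psi} holds, every nonzero element in the image of $\rho_W$ is detected.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $0$, the map $a\mapsto-\lambda^pa$ identifies $W$ with $p\fm/\lambda^p\fm$ and preserves each $A_i$. It identifies $\rho_W$ with the map $\rho$ of Lemma \ref{lem rho} for $\fc=p\fm$ and $\fd=\lambda^p\fm$. In characteristic $p$, Lemma \ref{lem exp} shows that $b$ is a $p$-basis. The element $\rho_W(a\otimes\mu)$ is then the class of $a\dlog[\mu]$, so $\rho_W$ is onto, and $A_i\otimes(i\wedge\Lambda^{q-2})$ gives exact forms. In both cases $\rho_W$ kills these subgroups.

Since $\chi_{c^p}=\chi_c$, the map $\rho_W\circ(1-\psi)$ vanishes on $A_0\otimes\Lambda^{q-1}$. It agrees with $\rho_W$ on the other summands. So each of its values has the form $\rho_W(\xi)$ with $\xi$ reduced. For $q=g+1$ all the $C_i$ vanish, which proves 1.

Under \eqref{eq psi}, it follows that every element of the image of $\rho_W$ can be written
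\[\alpha=\eta\cup[\mu]+\rho_W(\xi)\qquad\text{with $\xi$ reduced.}\]
If $\xi=0$ and $\alpha\ne0$, then $\mu\ne0$, and we multiply by $[\nu]$ with $\mu\wedge\nu=e_1\wedge\dots\wedge e_g$. If $\xi\ne0$ and $\ch K=0$, we apply part 3 of Lemma \ref{lem rho}.

If $\xi\neq0$ and $\ch K=p$, choose $x_j,\sigma,i,\nu$ as in the proof of that part. Now $\sigma<0$. Put $y=u^p/x_1$, so that $\dlog(1-y)=y(1-y)^{-1}\dlog b^i$. For $v(x)\ge\sigma$ we get $\chi_x\cup\{1-y\}=\chi_{xy}\cup[i]$, and this vanishes if $v(x)>\sigma$. Hence $\alpha\cup\{1-y\}[\nu]=\pm\chi_{u^p}\cup\beta$.
\end{proof}

\subsection{Step 3: the beginning of the filtration}

In this step $\ch K=0$. Let $\Delta\subset\Gamma$ be the largest convex subgroup not containing $v(p)$, and let $w$ be the coarsening of $v$ with value group $\Gamma/\Delta$. Its valuation ring $\cO_w$ is contained in $\fa$, and its maximal ideal is $\fp=\sqrt{p\cO}$. The residue field $F=\cO_w/\fp$ has characteristic $p$ and carries a valuation with value group $\Delta$. In Steps 3 to 5, a bar denotes reduction for $w$.

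We call $b$ \emph{adapted} if, for some $r$, the values of $b_1,\dots,b_r$ lie in $\Delta$ and form a basis of $\Delta/p\Delta$. As $\Delta/p\Delta$ embeds in $\Gamma/p\Gamma$, we can make $b$ adapted without changing the subgroup it generates in $K^\times/K^{\times p}$. This leaves $\psi$ unchanged, and multiplies $\beta$ by an element of $\F_p^\times$ modulo $U(p\cO)$.

Let $b$ be adapted. In an expansion $\sum y_i$ of an element $y\in\cO_w$, the terms involving $b_{r+1},\dots,b_g$ lie in $\fp$. So $\bar b_1,\dots,\bar b_r$ generate $F$ over $F^p$. Their values are independent modulo $p\Delta$, so they form a $p$-basis. For $y\in\cO_w^\times$ we get
\begin{equation}\label{eq dlog}
\dlog\bar y=\sum_{i\in\F_p^r}(\bar y_i/\bar y)\dlog\bar b^i .
\end{equation}

\begin{lemma}\label{lem zero}
Every $\alpha\in\kk_q(K)$ outside $U(\fp)$ is detected.
\end{lemma}

\begin{proof}
We may take $b$ adapted. For $J\subset\{1,\dots,g\}$, let $b_J$ be the symbol of the $b_j$ with $j\in J$, in increasing order. Define an additive map
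\[\iota:\Omega^n_F\to\kk_{n+1}(K),\qquad\bar a\dlog\bar b_I\mapsto\chi_a\cup b_I\quad(I\subset\{1,\dots,r\}).\]
Its image annihilates $U(\fp)$ by \eqref{eq prod}. Part 1 of Lemma \ref{lem rho}, with $\fc=p\fm$ and $\fd=\lambda^p\fm$, together with \eqref{eq dlog}, gives
\begin{equation}\label{eq iota}
\iota(\omega)\{y\}=\iota(\omega\wedge\dlog\bar y)\qquad\text{for }y\in\cO_w^\times.
\end{equation}

Put $S=\{r+1,\dots,g\}$, and write $\alpha=\sum_{J\subset S}\alpha_Jb_J$, where each $\alpha_J$ is a sum of symbols with entries in $\cO_w^\times$. Let $\bar\alpha_J\in\kk_*(F)$ be the sum of their reductions. Lifting symbols defines a homomorphism $\kk_*(F)\to\kk_*(K)/U(\fp)$. So $\bar\alpha_J=0$ implies $\alpha_J\in U(\fp)$. We can therefore choose $J$ minimal with $\bar\alpha_J\ne0$, and then
\[\alpha\,b_{S\smallsetminus J}\equiv\pm\alpha_Jb_S\pmod{U(\fp)}.\]
By (F1) we have $\dlog\bar\alpha_J\ne0$. Choose $\omega$ with $\omega\wedge\dlog\bar\alpha_J=\bar u\dlog\{\bar b_1,\dots,\bar b_r\}$. Then \eqref{eq iota} gives $\iota(\omega)\,\alpha\,b_{S\smallsetminus J}=\pm\chi_u\cup\beta$.
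\end{proof}

\subsection{Step 4: condition \eqref{eq psi} implies duality}

\begin{proposition}\label{prop detect}
Assume \eqref{eq hyp} and \eqref{eq psi}. For $1\le q\le g+1$, every nonzero $\alpha\in H^q_p(K)$ is detected. In particular, $H^{g+1}_p(K)$ has order $p$.
\end{proposition}

\begin{proof}
In characteristic $p$ this is Lemma \ref{lem top}. In characteristic $0$, suppose that $\alpha$ is not detected. By Lemma \ref{lem zero}, $\alpha\in U(\fc)$ for a principal ideal $\fc\subset\fp$, and we may assume that $p\in\fc$.

Apply Lemma \ref{lem rho} with $\fd=\fc^2+p\fm$. For $c\in\fm$ we have $1-c^p\equiv(1-c)^p\pmod{p\fm}$, so $\rho$ kills $A_0\otimes\Lambda^{q-1}$. Hence $\alpha\equiv\rho(\xi)$ with $\xi$ reduced. By part 3 of that lemma, $\xi=0$. Thus $\alpha\in U(\fc^2+p\fm)$.

If $p\in\fc^2$, we repeat the argument with $\fc^2$ in place of $\fc$. Some power of $\fc$ lies in $p\fm$, so after finitely many steps we get $\alpha\in U(p\fm)$. Lemma \ref{lem top} then gives $\alpha=0$. The last assertion is the case $q=g+1$.
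\end{proof}

\subsection{Step 5: the top degree implies condition \eqref{eq psi}}

\begin{proposition}\label{prop converse}
Assume \eqref{eq hyp}. If $H^{g+1}_p(K)$ has order $p$, then \eqref{eq psi} holds.
\end{proposition}

\begin{proof}
Let $a\in W$. After subtracting an element of $k$, we may assume that $\chi_a\cup\beta=0$. We show that this equality alone implies $a\in(1-\psi)W$.

Let $E$ be a field of characteristic $p$ with $p$-basis $t_1,\dots,t_n$. The exact $n$-forms are the sums $\sum_{i\ne0}c_i^pt^i\dlog\{t_1,\dots,t_n\}$. Therefore
\begin{equation}\label{eq topform}
x\dlog\{t_1,\dots,t_n\}=0\text{ in }H^{n+1}_p(E)\iff x=c_0^p-c_0+\sum_{i\neq0}c_i^pt^i\text{ for some }c_i\in E.
\end{equation}
This settles the case $\ch K=p$.

Let $\ch K=0$. We first reduce to the case $a\in\cO_w$. Let $K^*$ be an ultrapower of $K$ for a non-principal ultrafilter on $\mathbb N$. It is Henselian with residue field $k$, and $b$ is a system of parameters of it. We have used defectlessness only through Lemma \ref{lem exp}, which holds in $K^*$ by \L o\'s's theorem. So Steps 1 to 3 apply to $K^*$, and its operator $\psi$ is the ultrapower of that of $K$. The sequences $(\psi^na)_n$ and $(a+\psi a+\dots+\psi^{n-1}a)_n$ define elements $a'$ and $a''$ with
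\[a-a'=(1-\psi)a''.\]
By Lemma \ref{lem top}, $\chi_{a'}\cup\beta=0$ over $K^*$. Moreover $\psi^na$ has a representative of value greater than $-v(\lambda)/p^n$, so $a'$ is represented by an element of the ring $\cO_w$ of $K^*$. By \L o\'s's theorem again, it suffices to treat $a'$ over $K^*$.

So assume that $a\in\cO_w$. We may also take $b$ adapted, because $\chi_a$ annihilates $U(p\cO)$. Put $\bar\beta=\{\bar b_1,\dots,\bar b_r\}$. We claim that
\[\bar a\dlog\bar\beta=0\quad\text{in }H^{r+1}_p(F).\]
This is clear if $T^p-T-\bar a$ has a root in $F$. Otherwise \eqref{eq kummer} shows that $M=K_{\chi_a}$ is unramified of degree $p$ for $w$, with residue field $F'=F[T]/(T^p-T-\bar a)$. By (F2), $\beta=N_{M/K}x$ for some $x\in\K_g(M)$.

Let $V'\subset V$ be spanned by $e_{r+1},\dots,e_g$. Each element of $M^\times$ has the form $y\,b^ic^p$, with $y$ a $w$-unit and $i\in V'$. Sending it to $\{\bar y\}+i$ defines the usual homomorphism of graded rings
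\[\kk_*(M)\to\kk_*(F')\otimes\textstyle\bigwedge V'.\]
(The Steinberg relation is checked as in \cite[\S3.2]{ILM}, where the rank plays no role.) This homomorphism is Galois equivariant. Let $x'\in\kk_r(F')$ be the coefficient of $e_{r+1}\wedge\dots\wedge e_g$ in the image of $x$. Over $M$, the symbol $\beta$ is the sum of the conjugates of $x$. So over $F'$, the symbol $\bar\beta$ is the sum of the conjugates of $x'$. As $F'/F$ is separable, $\kk_r(F)\to\kk_r(F')$ is injective by (F1). Hence $\bar\beta=N_{F'/F}x'$ in $\kk_r(F)$, and the claim follows from (F2).

By \eqref{eq topform}, there are $c_i\in\cO_w$ with $a\equiv c_0^p-c_0+\sum_{i\ne0}c_i^pb^i\pmod\fp$. Since $\fp\subset\fm$, we get $a=(1-\psi)\sum_ic_i^pb^i$ in $W$.
\end{proof}

\subsection{Step 6: conclusion}

Assume that $\dim_p(K^\unr)=g$, so that the conditions of Theorem \ref{thm cft} hold. By Lemma \ref{lem defect}, finite separable extensions $L/K$ have no defect. If $\ch K=p$, then $[L:L^p]=[K^\unr:(K^\unr)^p]\le p^g$. As $e(L^{1/p^n}/L)=p^{ng}$, the extensions $L^{1/p^n}/L$ have no defect either. Every finite extension of $K$ lies in some $L^{1/p^n}$, so $K$ is defectless.

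In characteristic $0$, the degree $[K(\zeta):K]$ is prime to $p$. By the projection formula and the compatibility of $\inv$ with corestriction, we may assume that $\zeta\in K$. Then \eqref{eq hyp} holds. Propositions \ref{prop converse} and \ref{prop detect} show that the pairing has no kernel in $H_p^{g+1-q}(K)$.

It remains to consider the kernel in $\kk_q(K)$. This is trivial for $q=0$. For $q\geq1$ and $\ch K=0$, it is trivial by symmetry, since $\kk_q(K)=H_p^q(K)$. If $\ch K=p$ and $x\in\kk_q(K)$ is nonzero, then $\dlog x\ne0$ by (F1). So $\Omega_K^{g-q}\wedge\dlog x=\Omega^g_K$, which maps onto $H^{g+1}_p(K)$.

The last assertions of the theorem follow, since injectivity on $H^{g+1-q}(K)$ can be checked on its $p$-torsion.\qed

\section{Maximally complete fields}\label{sec max}

\begin{lemma}\label{lem fixed}
Let $p=\ch k$. If $K$ is maximally complete and satisfies \eqref{eq hyp}, then \eqref{eq psi} holds.
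\end{lemma}

\begin{proof}
Suppose that $a\in W$ does not lie in $k+(1-\psi)W$. For each $\xi\in\fa$, the class $\xi-\psi\xi-a$ then has a well-defined value $\gamma(\xi)<0$. Consider the ball
\[B(\xi)=\{x\in K: v(x-\xi)\ge\gamma(\xi)\}\subset\fa .\]
If $\xi'\in B(\xi)$, then $\psi(\xi'-\xi)$ has a representative of value at least $\gamma(\xi)/p>\gamma(\xi)$. Hence $\gamma(\xi')\ge\gamma(\xi)$ and $B(\xi')\subset B(\xi)$. A chain of these balls has a common point $\xi'$, and $B(\xi')$ is then contained in all of them. By Zorn's lemma there is a minimal ball $B(\xi)$.

Let $\xi'$ represent $\psi\xi+a$. Then $v(\xi'-\xi)=\gamma(\xi)$, so $\xi'\in B(\xi)$. Also $\xi'-\psi\xi'-a=\psi(\xi-\xi')$, so $\gamma(\xi')>\gamma(\xi)$. Thus $B(\xi')$ is contained in $B(\xi)$ and does not contain $\xi$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm max}]
We may assume that $p=\ch k$. Every finite extension $L/K$ is maximally complete, hence defectless. By Lemma \ref{lem fixed} and Proposition \ref{prop detect}, $H^{g+1}_p(L)$ has order $p$ if $\ch L=p$ or $\zeta\in L$. The same follows for all $L$ by restriction to $L(\zeta)$ and Lemma \ref{lem j}.

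Theorem \ref{thm cft}, applied to each $L$, shows that $H_p^{g+1}$ vanishes on every finite extension of $K^\unr$. In characteristic $p$, the tuple $b$ is a $p$-basis of $K$, and hence of $K^\unr$. In characteristic $0$, the map $\partial$ shows that $\beta_K\ne0$ in $\kk_g(K^\unr)$. In both cases $\dim_p(K^\unr)=g$.
\end{proof}

\section{Proof of Theorem \ref{thm kk}}\label{sec kk}

Put $g_\ell=\dim_{\F_\ell}(\Gamma/\ell\Gamma)$. The hypotheses pass to finite extensions of $K$, and Theorem \ref{thm cft} applies at every prime $\ell$. We have
\[\dim_\ell(K)=g_\ell+1.\]
The lower bound is Lemma \ref{lem j}. The upper bound follows from the Hochschild--Serre spectral sequence if $\ell\ne\ch K$, and from $[K:K^\ell]=\ell^{g_\ell}$ otherwise. So $\dim(K)\le q+1$ means that $g_\ell\le q$ for all $\ell$.

Finite fields are strongly $C_1^0$ \cite[\S3]{Wittenberg}. By \cite[Thm.~C]{GK}, a tame valued field with divisible value group is strongly $C_1^0$ if its residue field is. We use this through the following lemma.

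\begin{lemma}\label{lem frob}
Let $\sigma\in G_K$ lift the Frobenius of $k$. Then the fixed field $E$ of $\sigma$ in an algebraic closure of $K$ is strongly $C_1^0$.
\end{lemma}

\begin{proof}
The field $E$ is perfect and Henselian, with residue field $k$. The procyclic group $G_E$ surjects onto $G_k=\hat\Z$, and so maps isomorphically onto it. Thus every finite extension of $E$ is unramified. Hence $E$ is tame, and its value group is that of the algebraic closure, which is divisible.
\end{proof}

\begin{proposition}\label{prop strong}
If $g_\ell\le q$ for all $\ell$, then $K$ is strongly $C_1^q$.
\end{proposition}

\begin{proof}
It suffices to consider a nonempty proper scheme $X$ over $K$ itself. Put $n=\chi(X,\mathcal E)$. The group $\K_q(K)/N_q(X)$ has finite exponent, so we may treat one prime $\ell$ at a time. Write $g=g_\ell$. The group $\K_q(K)$ is generated by $\K_g(K)\cdot\K_{q-g}(K)$. By the projection formula, it is enough to show that $n$ kills
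\[Q=\bigl(\K_g(K)/N_g(X)\bigr)\otimes\Z_\ell .\]

We first note that norms on $\K_g$ along finite purely inseparable extensions become surjective after tensoring with $\Z_\ell$. This is clear if $\ell\neq\ch K$. If $\ell=\ch K$ and $L/K$ is finite, then $[L^{1/\ell}:L]=\ell^g$. So the norm of $\{x_1^{1/\ell},\dots,x_g^{1/\ell}\}$ and the symbol $\{x_1,\dots,x_g\}$ have the same restriction to $L^{1/\ell}$. They are equal, because $\K_g(L)$ has no $\ell$-torsion \cite{Izhboldin}. Iterating proves the assertion.

Call a finite separable $L/K$ \emph{good} if $X$ has a point over the perfect closure of $L$. We have just seen that the norms from a good field vanish in $Q$. There is a good Galois extension. By Theorem \ref{thm cft}, there is thus a continuous surjection $\pi:G_K\to Q$ onto the finite group $Q$ such that $\pi\circ\rec_K$ is the natural map. If $L$ is good, then $\pi(G_L)=0$, because $\rec_L$ has dense image and is compatible with norms.

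Let $\sigma$ and $E$ be as in Lemma \ref{lem frob}. Then $n=\sum n_jd_j$, where $n_j\in\Z$ and $d_j$ is the degree of an extension $E_j/E$ with $X(E_j)\neq\emptyset$. The field $E_j$ is fixed by $\sigma^{d_j}$ and contains a good field. So $d_j\pi(\sigma)=0$ for all $j$, and $n\pi(\sigma)=0$. The lifts of Frobenius form a coset of the inertia group, and they generate $G_K$ topologically. Hence $nQ=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm kk}]
Proposition \ref{prop strong} shows that $\dim(K)\le q+1$ implies the strong $C_1^q$ property. That property implies $C_1^q$, since a hypersurface of degree at most $n$ in $\mathbb P^n$ has $\chi(X,\cO_X)=1$.

Finally, suppose that $g_\ell>q$ for some $\ell$. Let $b$ be a system of parameters for $\ell$, and let $K'/K$ be unramified of degree $\ell$. Consider the hypersurface
\[X:\quad N_{K'/K}(x)=b_1z^\ell\]
of degree $\ell$ in $\mathbb P^\ell_K$. If $X(L)\ne\emptyset$, then $b_1$ is a norm from $LK'$ to $L$. Hence $\{b_1\}\cdot N_q(X)$ consists of norms from $K'$. By Lemma \ref{lem norm}, $\{b_1,\dots,b_{g_\ell}\}$ is not such a norm. Therefore $\{b_2,\dots,b_{q+1}\}\notin N_q(X)$, and $K$ is not $C_1^q$.
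\end{proof}

\end{document}
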